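# The correlation radius and the amplitude of the time-dependent field correlator of the one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the temperature field correlator of the one-dimensional Bose gas at finite coupling, for large time along a ray $x=vt$. We derive its exponential rate, power law and constant amplitude in terms of one system of integral equations, valid for either sign of the chemical potential. For positive chemical potential the previously accepted correlation radius, and with it the conformal formula, misses a term that decays more slowly. This happens on every space-like ray at strong coupling, and on fast rays at any coupling and low temperature. For the autocorrelation we prove that the integral equation is uniquely solvable for all values of the parameters, and that the resulting rate lies between $0$ and $\pi T/2$.

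## 1. Introduction

Slavnov [1] expressed the exponential decay of the temperature field correlator of the Bose gas through nonlinear integral equations. The main result of the present paper is the formula of section 4, which gives the power law and the amplitude as well. It also shows that the radius of [1] for positive chemical potential is in general not the leading one.

We consider $\langle\Psi(0,0)\Psi^\dagger(x,t)\rangle_T$ for the Hamiltonian
$$H=\int dx\,\big(\partial_x\Psi^\dagger\partial_x\Psi+c\,\Psi^\dagger\Psi^\dagger\Psi\Psi-h\,\Psi^\dagger\Psi\big),\qquad c>0 .$$
Put $\theta(\lambda)=2\arctan(\lambda/c)$ and $K=\theta'$. The letter $K$ also denotes convolution with this function. The thermodynamics is governed by the Yang–Yang equation [2]
$$\varepsilon=\lambda^2-h-\frac{T}{2\pi}K\ln\big(1+e^{-\varepsilon/T}\big),\qquad \vartheta=\big(1+e^{\varepsilon/T}\big)^{-1}.\tag{1.1}$$
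The derivatives of the dressed energy and momentum satisfy
$$\varepsilon'=2\lambda+\tfrac1{2\pi}K\vartheta\varepsilon',\qquad k'=1+\tfrac1{2\pi}K\vartheta k'.\tag{1.2}$$
Since $\partial_h\varepsilon=-k'$, the density $n$ and its derivative $n'=\partial n/\partial h$ are
$$n=\frac1{2\pi}\int\vartheta k'\,d\lambda,\qquad Tn'=\frac1{2\pi}\int\vartheta(1-\vartheta)k'^3\,d\lambda .\tag{1.3}$$

For $t\to\infty$ at fixed $v=x/t\ge0$ the correlator is a sum of terms $C\,t^{-\Delta}e^{-t/r}$. At $c=\infty$ this has been studied in detail [3, 4, 5]. At finite $c$ the papers [1, 6] give one radius $r_-$ for $h<0$ and another, $r_+$, for $h>0$, and leave $C$ undetermined. Static correlation lengths were obtained in [7, 8], and the time-dependent problem at $T=0$ was treated in [9]. Göhmann, Kozlowski and Minin [10] recently found the asymptotics of an auxiliary Fredholm determinant, including its constant, with a view to finite coupling. Their theorem is our main analytic input.

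Our formula has three consequences.

1. For all $c,T,h$ and large $v$ there is a term with nonzero amplitude and rate $\operatorname{Re}r^{-1}\approx 8c^2Tn'/v$. The conformal rate, to which $r_+^{-1}$ reduces at low temperature, instead grows linearly in $v$.
2. For $h>0$, any $T$, any $v>2\sqrt h$ and large $c$, the leading rate is smaller than $\operatorname{Re}r_+^{-1}$ by $T(v-2\sqrt h)^2/(2c\sqrt h)+O(c^{-2})$.
3. At $v=0$ a single equation covers all $h$. It is uniquely solvable, and $0<\operatorname{Re}r^{-1}<\pi T/2$.

Two levels of rigor should be distinguished. The passage from the correlator to the integral equations uses two interchanges of limits, stated in section 3. They are of the kind made in [1, 7, 9], and we do not prove them. Our statements about the correlator are therefore derivations in the sense of those papers, and not theorems. Propositions 1–3 concern the equations and the amplitude formula, and are proved without these assumptions.

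Section 2 reduces the form factor sum to the determinant of [10]. Section 3 restores the interaction, and section 4 states the result. Particular cases are treated in section 5, with one existence proof deferred to the appendix.

## 2. Form factors and the auxiliary determinant

Take a ring of length $L$ and a Bethe state $\lambda_1,\dots,\lambda_N$ representing thermal equilibrium. Its roots obey $Z(\lambda_j)\in2\pi\mathbb Z$, where
$$Z(\omega)=L\omega+\sum_j\theta(\omega-\lambda_j)-\pi(N+1).$$
With an intermediate state $\mu_1,\dots,\mu_{N+1}$ we associate
$$\sigma(u)=\sum_k u(\mu_k)-\sum_j u(\lambda_j),\qquad \varphi_\sigma(\omega)=\pi+\sigma\big(\theta(\omega-\cdot)\big),\qquad Q(\omega)=\frac{\prod_k(\omega-\mu_k)}{\prod_j(\omega-\lambda_j)}.$$
Its Bethe equations are $(Z+\varphi_\sigma)(\mu_k)\in2\pi\mathbb Z$. The correlator equals
$$\sum_\mu|\langle\mu|\Psi^\dagger(0,0)|\lambda\rangle|^2e^{it\sigma(f)},\qquad f(\lambda)=\lambda^2-h-v\lambda .\tag{2.1}$$

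The normalized form factor [11], in the factorized form of [12], is
$$|\langle\mu|\Psi^\dagger|\lambda\rangle|^2=\frac{S[\sigma]\,D(\mu|\varphi_\sigma)}{\det\mathcal G_\mu\,\det\mathcal G_\lambda},\tag{2.2}$$
$$D(\mu|\varphi)=\prod_j4\sin^2\frac{\varphi(\lambda_j)}2\cdot\frac{\prod_{j<k}(\lambda_j-\lambda_k)^2\prod_{j<k}(\mu_j-\mu_k)^2}{\prod_{j,k}(\lambda_j-\mu_k)^2}.$$
Here $\det\mathcal G$ is the Jacobian of the Bethe equations, and
$$S[\sigma]=W[\sigma]\,{\det}^2(I+U),\qquad W[\sigma]=\exp\Big\{-\tfrac12(\sigma\otimes\sigma)\Big(\ln\big[1+\tfrac{(\lambda-\mu)^2}{c^2}\big]\Big)\Big\}.\tag{2.3}$$
The operator $U$ has the kernel
$$U(\omega,\omega')=\frac{K(\omega-\omega')}{2\pi}\,\frac{Q(\omega')}{Q(\omega'+ic)-Q(\omega'-ic)} .$$
It acts on a counterclockwise contour that encloses the $\lambda_j$ but no zero of the denominator. Note that $Q(\omega+ic)/Q(\omega-ic)=e^{-i\varphi_\sigma(\omega)}$.

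The sum (2.1) is difficult because $\varphi_\sigma$ and $S[\sigma]$ depend on all the $\mu_k$. We first omit $S$, freeze $\varphi$, and replace $tf$ by a general function $g$:
$$\tau[g,\varphi]=\sum_{(Z+\varphi)(\mu_k)\in2\pi\mathbb Z}\frac{D(\mu|\varphi)\,e^{i\sigma(g)}}{\prod_jZ'(\lambda_j)\prod_k(Z+\varphi)'(\mu_k)} .\tag{2.4}$$
The rational part of $D$ is the square of a determinant with rows $(\mu_k-\lambda_j)^{-1}$ and one row of ones. The Cauchy–Binet formula therefore performs the sum. As $L\to\infty$, the sum of $e^{ig(\mu)}/[(Z+\varphi)'(\mu)(\mu-\lambda_j)]$ over one variable $\mu$ tends to $E(\lambda_j)$, where
$$E(\lambda)=\mathrm{p.v.}\!\int\frac{e^{ig(\mu)}d\mu}{2\pi(\mu-\lambda)}-\frac12e^{ig(\lambda)}\cot\frac{\varphi(\lambda)}2 .$$
With $\varrho=(2\vartheta/\pi)^{1/2}e^{-ig/2}\sin(\varphi/2)$ we obtain
$$\tau=\Big(\int\frac{e^{ig}d\mu}{2\pi}+\partial_\alpha\Big)\det\big(I+V-\alpha\,\varrho E\otimes\varrho E\big)\Big|_{\alpha=0},\qquad V(\lambda,\mu)=\varrho(\lambda)\varrho(\mu)\frac{E(\lambda)-E(\mu)}{\lambda-\mu}.$$

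This $V$ is the kernel of [10], whose function $\nu$ is $-\varphi/2\pi$. The opposite sign of $g''$ is used there, and the two cases are related by complex conjugation. Let $g/t$ be real, with a single stationary point $\Lambda$ and $g''(\Lambda)>0$. Put $s=\operatorname{sign}(\lambda-\Lambda)$ and
$$z(\lambda)=\frac{is}{2\pi}\ln\big[1-\vartheta+\vartheta e^{-is\varphi}\big],\qquad m=1+z(\Lambda+0)-z(\Lambda-0).\tag{2.5}$$
The logarithm is continuous on each side of $\Lambda$ and vanishes at infinity. With $z'$ the derivative away from $\Lambda$, define
$$J_1=\int z'(\lambda)\ln[s(\lambda-\Lambda)]\,d\lambda,$$
$$J_2=\int z\,\partial_\lambda\ln\Big(\vartheta\sin^2\frac\varphi2\Big)d\lambda+\frac12\iint\frac{z'(\lambda)z(\mu)-z(\lambda)z'(\mu)}{\lambda-\mu}\,d\lambda\,d\mu .$$

Suppose that $g$ and $\varphi$ are holomorphic in a strip and that $\varphi$ is bounded there. Suppose also that $1-\vartheta+\vartheta e^{\pm i\varphi}$ have no real zeros and zero index, and that the argument of their product stays in $(-\pi,\pi)$ for $\lambda\ge\Lambda$. Under growth conditions that a Gaussian $\vartheta$ and an asymptotically quadratic $g$ satisfy, Theorem 1 of [10] and Theorem 1.2 of [5] give
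$$\det(I+V)=\frac{G(2-m)}{(2\pi)^{(1-m)/2}}\big(ig''(\Lambda)\big)^{-(1-m)^2/2}e^{(m-1)J_1+J_2-i\int g'z\,d\lambda}\Big(1+O\big(\tfrac{\ln^2t}{t}\big)\Big),$$
where $G$ is the Barnes function.

The ratio $\tau/\det(I+V)$ is an off-diagonal coefficient of the same Riemann–Hilbert problem. Its leading term is fixed by the parabolic cylinder coefficient $b_{12}$ of [10]:
$$\frac{\tau}{\det(I+V)}\simeq\frac{\sqrt{2\pi}\,\big(ig''(\Lambda)\big)^{1/2-m}e^{ig(\Lambda)+2J_1}}{4\vartheta(\Lambda)\sin^2\frac{\varphi(\Lambda)}2\;\Gamma(1-m)} .$$
Multiplying the two expressions, we find
$$\tau\simeq C_0\,\big(ig''(\Lambda)\big)^{-m^2/2}e^{i\sigma_*(g)},\qquad \sigma_*(u)=u(\Lambda)-\int u'z\,d\lambda,\tag{2.6}$$
$$C_0=\frac{(2\pi)^{m/2}\,G(1-m)}{4\vartheta(\Lambda)\sin^2\frac{\varphi(\Lambda)}2}\;e^{(1+m)J_1+J_2}.\tag{2.7}$$
For constant $\varphi$ this constant appears in [5].

The zeros of the bracket in (2.5) produce further terms [10]. As in the static case [7], they have the same form (2.6), with the integration contour passing on the other side of some zeros. We keep these terms, because the interaction can change their order of importance.

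## 3. Averaging

A sum over the solutions of a system of equations, weighted by the inverse Jacobian, is the integral of a product of delta-functions. Thus (2.1) and (2.4) are both integrals over $\mu$ of $\prod_k\delta_{2\pi}\big((Z+\varphi)(\mu_k)\big)$, where $\delta_{2\pi}$ is the periodic delta-function. In (2.1) one has $\varphi=\varphi_\sigma$, and we impose this constraint by a Fourier integral over a conjugate function $a$.

Since $\det\mathcal G_\lambda/\prod_jZ'(\lambda_j)\to\det(I-K\vartheta/2\pi)$, the correlator becomes
$$\frac1{\det(I-\frac1{2\pi}K\vartheta)}\int Da\,D\varphi\;e^{-i\int a(\varphi-\pi)d\lambda}\;S\Big[\frac{\delta}{i\,\delta g}\Big]\tau[g,\varphi],\tag{3.1}$$
evaluated at
$$g(\mu)=tf(\mu)+\int a(\lambda)\theta(\lambda-\mu)\,d\lambda .$$
This is the vacuum average over Korepin's dual fields [13], written as an integral.

We now make the two assumptions announced in the introduction.

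* The thermodynamic limit may be taken under the integral (3.1).
* For $t\to\infty$ one may insert the terms (2.6), continued analytically in $g$ and $\varphi$, and evaluate each of them at its saddle point.

The functional $\sigma_*$ depends on $g$ only through $\Lambda$. By (2.5) and (2.6),
$$\partial_\Lambda\sigma_*(g)=m\,g'(\Lambda).\tag{3.2}$$
This vanishes at the stationary point, so $\delta/i\delta g$ acting on the exponential in (2.6) brings down $\sigma_*$. Every other action of the derivative costs a factor $1/t$, up to logarithms. Hence $S$ may be replaced by $S[\sigma_*]$.

Write $g'=ty$. The phase of the integrand is $\sigma_*(g)-\int a(\varphi-\pi)\,d\lambda$. Varying $a$ gives $\varphi=\varphi_{\sigma_*}$. Varying $\varphi$ gives $a=-t\,y\tilde\vartheta/2\pi$, where
$$\tilde\vartheta=2\pi\frac{\partial z}{\partial\varphi}=\frac{\vartheta e^{-is\varphi}}{1-\vartheta+\vartheta e^{-is\varphi}} .\tag{3.3}$$
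Since $g'=tf'-Ka$, it follows that $y=f'+K\tilde\vartheta y/2\pi$. The value of the phase at the saddle point is $t\sigma_*(f)$.

It remains to compute the Gaussian fluctuations. By (3.2) we may treat $\Lambda$ as an independent integration variable, provided we divide by the Gaussian integral with second derivative $t\,m\,y'(\Lambda)$. The phase is then linear in $a$. Integration over $a$ and $\varphi$ imposes $\varphi=\varphi_{\sigma_*}$ at fixed $\Lambda$ and gives the Jacobian $1/\det(I-K\tilde\vartheta/2\pi)$. What is left is a single integral of $e^{it\Phi(\Lambda)}$, with $\Phi(\Lambda)=\sigma_*(f)$.

Let $Y(\Lambda)$ be the value at $\lambda=\Lambda$ of the function $y$ constructed for that $\Lambda$. Differentiation of $\varphi=\varphi_{\sigma_*}$ gives
$$\big(I-\tfrac1{2\pi}K\tilde\vartheta\big)\partial_\Lambda\varphi=-mK(\cdot-\Lambda).$$
By the symmetry of $K$,
$$\Phi'(\Lambda)=mf'(\Lambda)-\frac1{2\pi}\int f'\tilde\vartheta\,\partial_\Lambda\varphi\,d\lambda=mf'(\Lambda)+\frac m{2\pi}(K\tilde\vartheta y)(\Lambda)=mY(\Lambda).\tag{3.4}$$
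At the saddle point $\Phi''=mY'$, so the ratio of the two Gaussian integrals over $\Lambda$ is $\big(y'(\Lambda)/Y'(\Lambda)\big)^{1/2}$.

## 4. Asymptotics of the correlation function

Let $\mathcal C$ run from $-\infty$ to $+\infty$ through a point $\Lambda$, inside the strip $|\operatorname{Im}\lambda|<c/2$. It is obtained from the real axis without crossing poles of $\vartheta$, and it avoids the zeros of the bracket in (2.5). Put $s=-1$ before $\Lambda$ and $s=1$ after it. The integral equations are
$$\varphi(\lambda)=\pi+\theta(\lambda-\Lambda)+\int_{\mathcal C}K(\lambda-\mu)z(\mu)\,d\mu,\tag{4.1}$$
$$y(\lambda)=2\lambda-v+\frac1{2\pi}\int_{\mathcal C}K(\lambda-\mu)\tilde\vartheta(\mu)y(\mu)\,d\mu,\qquad y(\Lambda)=0,\tag{4.2}$$
with $z$, $m$ and $\tilde\vartheta$ given by (2.5) and (3.3).

Collecting the factors of section 3, we obtain a sum over the saddle points belonging to inequivalent contours:
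$$\boxed{\ \langle\Psi(0,0)\Psi^\dagger(vt,t)\rangle_T\simeq\sum_{\mathcal C}C\;t^{-m^2/2}\,e^{-t/r}\ }\tag{4.3}$$
Each term is given to its leading order, and
$$r^{-1}=-i\Phi,\qquad\Phi=\Lambda^2-h-v\Lambda-\int_{\mathcal C}(2\lambda-v)z(\lambda)\,d\lambda,\tag{4.4}$$
$$C=C_0\,\big(iy'(\Lambda)\big)^{-m^2/2}\Big(\frac{y'(\Lambda)}{Y'(\Lambda)}\Big)^{1/2}\frac{W[\sigma_*]\;{\det}^2\big(I+\frac1{2\pi}K\varpi\big)}{\det\big(I-\frac1{2\pi}K\vartheta\big)\det\big(I-\frac1{2\pi}K\tilde\vartheta\big)} .\tag{4.5}$$
All integrals, including those in $C_0$ and $\sigma_*$, are taken along $\mathcal C$. The weight $\varpi$ arises when the contour of $U$ is collapsed onto $\mathcal C$:
$$\varpi(\lambda)=\frac{Q(\lambda-i0)-Q(\lambda+i0)}{Q(\lambda+ic)-Q(\lambda-ic)},\qquad Q(\omega)=(\omega-\Lambda)\exp\int_{\mathcal C}\frac{z(\mu)\,d\mu}{\omega-\mu}.$$

To compare with [1], put $w=-i(\varphi-\pi)$. For the undeformed contour, (4.1) and (4.4) are the equations given there for $h<0$, with the auxiliary parameter $\beta$ equal to zero. The two saddle conditions of [1] then reduce to $y(\Lambda)=0$. This condition says that the velocity $\varepsilon'/k'$, computed from (1.2) with $\tilde\vartheta$ in place of $\vartheta$, equals $x/t$ at $\Lambda$. In [1] this interpretation was found at $T=0$.

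If $\mathcal C$ is moved onto two zeros $\Lambda_1,\Lambda_2$ of the bracket in (2.5), then $z$ acquires a jump $\pm\frac12$ at each. The equations of [1] for $h>0$ correspond to both jumps being $+\frac12$. Thus $r_+$ belongs to one particular term of (4.3).

## 5. Particular cases

### 5.1. Fast rays

**Proposition 1.** *Fix $c,T>0$ and $h\in\mathbb R$. For all sufficiently large $v$ the system (4.1), (4.2) has a solution with $\mathcal C=\Lambda+\mathbb R$ and $\Lambda=v/2+O(1/v)$. For this solution*
$$r^{-1}=i\Big(\frac{v^2}4+h-4cn\Big)+\frac{8c^2Tn'}{v}+O(v^{-2}),\tag{5.1}$$
*and $m\to1$, $C\to(-4\pi i)^{-1/2}$ as $v\to\infty$.*

*Proof.* Choose $\delta>0$ so small that in the strip $|\operatorname{Im}\lambda|\le\delta$ the function $\vartheta$ is holomorphic, has Gaussian decay, and satisfies $\sup|\vartheta|<1$. Let $|\Lambda-v/2|<\delta$ and write $\varphi=\varphi_0+\chi$, with $\varphi_0=\pi+\theta(\lambda-\Lambda)$.

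On $\mathcal C$ the function $\varphi_0$ is real, and $\vartheta\varphi_0=O\big(v^{-1}e^{-(\operatorname{Re}\lambda)^2/2T}\big)$. Hence, on a small ball of bounded functions $\chi$ and for large $v$, the principal logarithm in (2.5) is defined and $\sup|\tilde\vartheta|\le\kappa<1$. Since $K>0$ and $\int K=2\pi$, the map $\chi\mapsto Kz$ has Lipschitz constant at most $\kappa$. It sends $0$ to a function of size $O(1/v)$. It therefore has a unique fixed point in the ball, and $\chi=O(1/v)$. In the variable $\lambda-\Lambda$ this fixed point is holomorphic in $\Lambda$.

Put $N=z-\vartheta\varphi/2\pi$. Equation (4.1) becomes $(I-\vartheta K/2\pi)z=\vartheta\varphi_0/2\pi+N$. By (1.2),
$$\int f'z\,d\lambda=\int(\varepsilon'-vk')\Big(\frac{\vartheta\varphi_0}{2\pi}+N\Big)d\lambda .\tag{5.2}$$
The region $|\operatorname{Re}\lambda|>v/4$ contributes less than any power of $1/v$. In the remaining region $s=-1$ and
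$$\varphi_0=\frac{2c}\Lambda+\frac{2c\lambda}{\Lambda^2}+O\Big(\frac{1+|\lambda|^2}{v^3}\Big),\qquad\varphi=\frac{2c}\Lambda k'+O\Big(\frac{1+|\lambda|}{v^2}\Big),$$
$$N=\frac{i}{4\pi}\vartheta(1-\vartheta)\varphi^2+O\big(|\vartheta|v^{-3}\big).$$
Insert these in (5.2) and move the explicit integrals to the real axis. The odd integrands drop out, and (1.3) gives
$$\Phi(\Lambda)=f(\Lambda)+\frac{2cnv}\Lambda+\frac{2ic^2Tn'v}{\Lambda^2}+O(v^{-2})$$
uniformly in the disc.

By Cauchy's estimate, $\Phi'=2\Lambda-v+O(1/v)$ in the disc of half the radius. Rouché's theorem gives one simple zero, at $v/2+O(1/v)$. Further,
$$1-m=-\frac i{2\pi}\ln\Big[1-4\vartheta(1-\vartheta)\sin^2\frac\varphi2\Big]_{\lambda=\Lambda}\tag{5.3}$$
tends to zero. By (3.4), $y(\Lambda)=0$ at the zero of $\Phi'$, and (5.1) follows.

For the amplitude, note that $z$ and its first two derivatives are $O(1/v)$, with Gaussian decay. Also $z/\sin(\varphi/2)=O(\vartheta)$. Hence $J_1,J_2\to0$ and $W\to1$. Since $G(\zeta)\sim\zeta$ at $\zeta=0$, (5.3) gives $C_0\to i/\sqrt{2\pi}$. Both $y'(\Lambda)$ and $Y'=\Phi''/m$ tend to $2$. Finally, $\tilde\vartheta\to\vartheta$ in $L^1$, and
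$$\varpi=\frac{1-e^{-2\pi iz}}{e^{-i\varphi}-1}\,\frac{Q(\lambda-i0)}{Q(\lambda-ic)}\longrightarrow-\vartheta\quad\text{in }L^1 .$$
The determinants in (4.5) therefore cancel in the limit, and $C\to i(2\pi)^{-1/2}(2i)^{-1/2}=(-4\pi i)^{-1/2}$. ∎

This term is a damped free propagator, and its exponent has a simple independent check. A fast boson acquires the phase $4c/v$ from every particle it overtakes. The number of these particles has mean $nvt$ and variance $Tn'vt$. The mean gives the shift $4cn$, and the variance gives the rate $\frac12(4c/v)^2Tn'v$, as in (5.1).

### 5.2. Strong coupling

Let $h=q^2>0$ and $\lambda_0=v/2\neq q$. At $c=\infty$ we have $\varphi=\pi$, and the bracket in (2.5) is $\tanh(\varepsilon/2T)$, which vanishes at $\pm q$. Let the contour avoid $\pm q$ along small semicircles. Put $\eta_\pm=1$ if it passes below $\pm q$, and $\eta_\pm=-1$ if it passes above. At $c=\infty$ these four terms have the same real rate, and all other terms decay faster.

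**Proposition 2.** *Fix $T$, $h$ and $v$ as above. For large $c$ the system (4.1), (4.2) has a solution for each of the four contours, with $\Lambda=\lambda_0+O(1/c)$. Put $a=q+\lambda_0$ and $b=q-\lambda_0$. Then*
$$\operatorname{Re}r^{-1}=\Gamma+\frac T{qc}\Big(\eta_+b^2-\eta_-a^2+\eta_+\eta_-\,a\max(b,0)\Big)+O(c^{-2}),\tag{5.4}$$
*where $\Gamma=\Gamma(c,T,h,v)$ does not depend on $\eta_\pm$.*

*Proof.* Let $\Lambda$ vary in a small disc around $\lambda_0$, and bend the contour to pass through it. For $\varphi=\pi+\theta(\lambda-\Lambda)+\chi$ with $\chi$ small, the bracket in (2.5) stays away from zero. Indeed, on bounded sets $\varphi$ is close to $\pi$, and elsewhere $\vartheta$ is small. Since $K=O(1/c)$, the map $\chi\mapsto Kz$ is a contraction. Moreover $Y(\Lambda)=2(\Lambda-\lambda_0)+O(1/c)$, so Rouché's theorem gives the solution. By (3.4) we may put $\Lambda=\lambda_0$ in $\Phi$, with an error $O(c^{-2})$.

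Next,
$$\varphi-\pi=\frac2c(\lambda-P)+O\big((1+|\lambda|)^3c^{-2}\big),$$
where $P=\lambda_0-\int z\,d\lambda$ is evaluated at $c=\infty$. There $z$ equals $\frac{is}{2\pi}\ln|\tanh(\varepsilon/2T)|$ plus a real step function. The steps are $\eta_-/2$ at $-q$ and $-\eta_+\operatorname{sign}(b)/2$ at $q$, and a step at $\lambda_0$ compensates them. Thus $\operatorname{Im}P$ does not depend on $\eta_\pm$, while
$$p:=\operatorname{Re}P=\lambda_0-\tfrac12\eta_-a-\tfrac12\eta_+|b| .$$

For $\varphi=\pi$ and the exact real function $\varepsilon$ we have
$$\operatorname{Im}\Phi=\frac1{2\pi}\int|f'|\ln|\coth(\varepsilon/2T)|\,d\lambda,$$
which is the same for the four contours. By (3.3), the correction due to $\varphi-\pi$ is
$$\delta\Phi=\frac1{\pi c}\int_{\mathcal C}\frac{f'(\lambda)(\lambda-P)}{e^{(\lambda^2-h)/T}-1}\,d\lambda+O(c^{-2}).$$
The imaginary part of the principal value involves only $\operatorname{Im}P$, so it does not depend on $\eta_\pm$. The two half-residues add to $\operatorname{Im}\delta\Phi$ the amount
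$$\frac T{qc}\big[\eta_+b\,(q-p)-\eta_-a\,(q+p)\big].$$
Substituting $p$ and using $\operatorname{Re}r^{-1}=\operatorname{Im}\Phi$, we obtain (5.4). ∎

The smallest value in (5.4) is always at $\eta_-=1$, $\eta_+=-1$. In the time-like region $b>0$ both steps are then $+\frac12$, and we recover $r_+$. In the space-like region $b<0$, however, $r_+$ corresponds to $\eta_-=\eta_+=1$. The leading radius $r$ therefore satisfies
$$\operatorname{Re}r_+^{-1}-\operatorname{Re}r^{-1}=\frac{T\,(v-2\sqrt h)^2}{2c\sqrt h}+O(c^{-2}).\tag{5.5}$$

The amplitude of the leading term does not vanish. As $c\to\infty$, the factors $W$, $y'/Y'$ and the determinants in (4.5) tend to $1$. At the same time $1-m$ tends to a nonzero imaginary number, so $C_0\neq0$.

At $c=\infty$ this term is smaller than the $r_+$ term by the factor $t^{-1/2}$. It is therefore lost if one selects the leading term of the determinant before averaging. By (5.5) it takes over at times of order $c\ln c$, so the limits $t\to\infty$ and $c\to\infty$ select different terms.

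### 5.3. Low temperature

We now make the same comparison at arbitrary coupling, to first order in $T$. Let $h>0$. Denote the Fermi points by $\pm q$, the sound velocity by $v_s$, and the quantities at $T=0$ by a subscript $0$.

For $v>v_s$, take the term in which $z$ tends to $F=\varphi/2\pi$ on $(-q,q)$ and to zero outside. Equations (4.1) and (4.2) become
$$F(\lambda)=\frac12+\frac{\theta(\lambda-\Lambda)}{2\pi}+\frac1{2\pi}\int_{-q}^qK(\lambda-\mu)F(\mu)\,d\mu,\qquad\varepsilon_0'(\Lambda)=vk_0'(\Lambda).$$
We apply (5.2) with the indicator of $(-q,q)$ in place of $\vartheta$. The remainder $N$ is then concentrated near $\pm q$. The identity
$$\int_{-\infty}^\infty\Big[\ln\frac{1+e^{u-\xi}}{1+e^{-\xi}}-u\,\mathbf 1_{\xi<0}\Big]d\xi=\frac{u^2}2,$$
continued to $u=2\pi iF(\pm q)$, shows that the integral of $N$ near $\pm q$ is $i\pi TF(\pm q)^2/\varepsilon_0'(q)$. Hence
$$\operatorname{Re}r^{-1}\simeq\frac{\pi T}{v_s}\Big[F(q)^2(v-v_s)+F(-q)^2(v+v_s)\Big].\tag{5.6}$$

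The conformal rate, which [1] obtains from $r_+$, is (5.6) with $F(\pm q)$ replaced by $1/(2k_0'(q))$. Here, instead, $F(\pm q)\sim2ck_0'(q)/(\pi v)$ for large $v$. So at every coupling the conformal term is subleading on sufficiently fast rays.

The term (5.6) is the thermal continuation of the saddle-point term of [9]. Thermal damping of such high-energy contributions was studied by effective field theory in [14].

### 5.4. Autocorrelation

For $v=0$ take $\Lambda=0$, $\mathcal C=\mathbb R$ and $\varphi(-\lambda)=2\pi-\varphi(\lambda)$. Then $z$ and $y$ are odd, so $y(0)=0$. For $\lambda>0$ put $\omega=i(2\pi-\varphi)$. The system becomes
$$\omega(\lambda)=i\big(\pi-\theta(\lambda)\big)+\frac1{2\pi}\int_0^\infty\big[K(\lambda-\mu)-K(\lambda+\mu)\big]M(\mu)\,d\mu,\tag{5.7}$$
$$M=\ln\big(1-\vartheta+\vartheta e^\omega\big),\qquad r^{-1}=ih-\frac2\pi\int_0^\infty\lambda M(\lambda)\,d\lambda,$$
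with the principal logarithm. In [1] this equation is written for $h<0$ only.

**Proposition 3.** *Let $c,T>0$ and $h\in\mathbb R$. Equation (5.7) has exactly one bounded continuous solution with $M$ integrable and $|\operatorname{Im}\omega|<\pi$ for $\lambda>0$. This solution satisfies $\operatorname{Re}M<0$ and $0<\operatorname{Im}M<\pi$, and*
$$0<\operatorname{Re}r^{-1}<\frac T\pi\int_{\varepsilon(0)/T}^\infty\ln\Big|\coth\frac\xi2\Big|\,d\xi<\frac{\pi T}2 .\tag{5.8}$$

*Proof.* Existence, uniqueness and the signs of $M_1=\operatorname{Re}M$ and $M_2=\operatorname{Im}M$ are proved in the appendix. The lower bound follows at once.

For the upper bound we adapt the dilogarithm method of the thermodynamic Bethe Ansatz [15]. Put $\ell=\ln(1+e^{-\varepsilon/T})$ and $X=\varepsilon/T-\omega$, so that $\ell+M=\ln(1+e^{-X})$. On the half-line, let $A$ and $B$ be the operators with kernels $K'(\lambda-\mu)/2\pi$ and $K'(\lambda+\mu)/2\pi$, and let $(\cdot,\cdot)$ be the bilinear pairing. Differentiating (1.1) and (5.7) gives
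$$\frac{\varepsilon'}T=\frac{2\lambda}T-(A+B)\ell,\qquad X'=\frac{2\lambda}T+iK(\lambda)-A(\ell+M)-B(\ell-M).$$
Since $A$ is antisymmetric and $B$ is symmetric,
$$(X',\ell+M)-\tfrac1T(\varepsilon',\ell)=\tfrac2T(\lambda,M)+i(K,\ell+M)+(M,BM).$$

The left side is the integral of the derivative of $\mathrm{Li}_2(-e^{-X})-\mathrm{Li}_2(-e^{-\varepsilon/T})$. Since $\omega(0)=i\pi$, its real part is $-I_0$, where $I_0$ is the integral in (5.8). Taking real parts, we get
$$\frac\pi T\operatorname{Re}r^{-1}=I_0-(K,M_2)+(M_1,BM_1)-(M_2,BM_2).\tag{5.9}$$
The kernel of $B$ is negative and $M_1<0$, so $(M_1,BM_1)<0$. From $0<M_2<\pi$ we get $-(BM_2)(\lambda)\le K(\lambda)/2$. Hence the right side of (5.9) is smaller than $I_0-\frac12(K,M_2)<I_0$. Finally, the integral of $\ln|\coth(\xi/2)|$ over the whole line is $\pi^2/2$. ∎

The upper bounds are sharp. For large $c$ the estimates of the appendix give $\int M_2=O(1)$ and $\int|M_1|=O(\ln c)$, while $K=O(c^{-1})$ and $K'=O(c^{-2})$. The last three terms of (5.9) therefore vanish as $c\to\infty$. If then $T\to0$ with $h>0$, the ratio $\operatorname{Re}r^{-1}/T$ tends to $\pi/2$.

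The power law is explicit at $v=0$. For $\varepsilon(0)\ne0$, the relations $m=1+iM(+0)/\pi$ and $\omega(0)=i\pi$ give
$$m=\mathbf 1_{\varepsilon(0)>0}+\frac i\pi\ln\Big|\tanh\frac{\varepsilon(0)}{2T}\Big| .$$
Thus the two regimes of the autocorrelation are separated by the condition $\varepsilon(0)=0$. By (1.1), at finite coupling this happens at a negative value of $h$.

## Conclusion

Under the two assumptions of section 3, formulas (4.1)–(4.5) give the rate, the power and the amplitude of the terms in the long-time asymptotics at finite coupling and temperature. Terms that decay at the same rate in the impenetrable gas are split by the interaction, so the leading one can be identified only after averaging. For positive chemical potential this changes the correlation radius in the space-like region.

Two questions remain open. One is a proof of the assumptions of section 3. The other is to determine which term of (4.3) leads when the coupling, the temperature and the velocity are all moderate.

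## Appendix

We prove the first part of Proposition 3. Put $p(\lambda)=\theta(\lambda)/\pi\in[0,1)$ and
$$P(\lambda,\mu)=\frac{K(\lambda-\mu)-K(\lambda+\mu)}{2\theta(\lambda)}=\frac{4c\lambda\mu}{\theta(\lambda)\,[c^2+(\lambda-\mu)^2]\,[c^2+(\lambda+\mu)^2]} .$$
This kernel extends continuously to $\lambda=0$. It is bounded, it is positive for $\mu>0$, and $\int_0^\infty P\,d\mu=1$. With $\omega=i\pi(1-p)+pu$, equation (5.7) reads $u=PM$.

Fix $R_1>0$, and choose $\mu_0$ so that $\vartheta e^{R_1}\le(1-\vartheta)/2$ for $\mu>\mu_0$. The integral $\int_{\mu_0}^\infty P\,d\mu$ is positive, continuous in $\lambda$, and tends to $1$ as $\lambda\to\infty$. So it is bounded below by some $\delta_0>0$.

Take $0<\delta\le\pi\delta_0/4$. In the Banach space of bounded continuous functions on $[0,\infty)$, consider the domain
$$\mathcal D=\{u:\ \inf\operatorname{Re}u>-R_2,\ \ \sup\operatorname{Re}u<R_1,\ \ \sup|\operatorname{Im}u|<\pi-\delta\}.$$
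For $u\in\mathcal D$ we have $\operatorname{Re}\omega\le R_1$ and $|\operatorname{Im}\omega|\le\pi-p\delta$. The number $e^M$ is a convex combination of $1$ and $e^\omega$. This gives three estimates.

1. We have $|\operatorname{Im}M|\le\pi$ everywhere, and $|\operatorname{Im}M|\le\pi/2$ for $\mu>\mu_0$. Hence $|\operatorname{Im}PM|\le\pi-2\delta$.
2. With $\bar\vartheta=\max\vartheta<1$, we have $\operatorname{Re}PM\le\ln(1-\bar\vartheta+\bar\vartheta e^{R_1})<R_1$.
3. We have $|e^M|\ge(1-\vartheta)\sin(p\delta)$ everywhere, and $M=O(\vartheta)$ for $\mu>\mu_0$. So $|M|$ has an integrable majorant independent of $u$ and $R_2$. Since $P$ is bounded, $\operatorname{Re}PM\ge-R_2+1$ once $R_2$ is large enough.

The map $u\mapsto PM$ is holomorphic on $\mathcal D$, because $\partial M/\partial u=p\,\vartheta e^{\omega-M}$ is bounded by the third estimate. Its image lies at a positive distance from the boundary of $\mathcal D$. The Earle–Hamilton theorem [16] states that a holomorphic map of a bounded domain of a Banach space strictly into itself has a unique fixed point, to which all iterations converge. This proves existence.

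For any solution in the class of Proposition 3, the function $u=PM$ is bounded. The argument of the first estimate gives $\sup|\operatorname{Im}u|<\pi$. Since $R_1$ and $R_2$ may be taken arbitrarily large and $\delta$ arbitrarily small, any two solutions lie in a common domain $\mathcal D$. They therefore coincide.

Finally, start the iteration from $u=0$. The conditions $\operatorname{Re}u\le0$ and $\operatorname{Im}u\ge0$ are preserved, so they hold at the fixed point. Then $\operatorname{Re}\omega\le0$ and $0<\operatorname{Im}\omega<\pi$ for $\lambda>0$. Consequently $e^M$ lies in the open upper half of the unit disc, which gives the stated signs.

## References

1. N. A. Slavnov, Theor. Math. Phys. **121** (1999) 1358; arXiv:solv-int/9812028.
2. C. N. Yang, C. P. Yang, J. Math. Phys. **10** (1969) 1115.
3. A. R. Its, A. G. Izergin, V. E. Korepin, G. G. Varzugin, Physica D **54** (1992) 351.
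4. F. Göhmann, K. K. Kozlowski, M. D. Minin, A. Weiße, arXiv:2611.08350.
5. W. Liu, Y. Zhang, Z. Wang, Z. Qiao, arXiv:2612.26354.
6. A. R. Its, N. A. Slavnov, Theor. Math. Phys. **119** (1999) 541.
7. K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, J. Stat. Mech. (2011) P03018.
8. O. I. Pâţu, A. Klümper, Phys. Rev. A **88** (2013) 033623.
9. K. K. Kozlowski, Ann. Henri Poincaré **16** (2015) 437.
10. F. Göhmann, K. K. Kozlowski, M. D. Minin, arXiv:2608.16727.
11. T. Kojima, V. E. Korepin, N. A. Slavnov, Commun. Math. Phys. **188** (1997) 657.
12. K. K. Kozlowski, J. Math. Phys. **52** (2011) 083302.
13. V. E. Korepin, Commun. Math. Phys. **113** (1987) 177.
14. C. Karrasch, R. G. Pereira, J. Sirker, New J. Phys. **17** (2015) 103003.
15. Al. B. Zamolodchikov, Nucl. Phys. B **342** (1990) 695.
16. C. J. Earle, R. S. Hamilton, Proc. Symp. Pure Math. **16** (1970) 61.
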